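\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Bounds for the Effect of Antibodies in Vaccination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There are two versions of the proportion of a vaccine effect that is due to antibodies, one based on subtracting antibodies and one on adding them. Fay and Follmann showed that monotonicity identifies neither from a placebo-controlled trial, and they proposed passive immunization and closeout vaccination as remedies. We give the sharp range of both proportions in these designs, for any distribution of antibody levels, any set of passive immunization doses, and populations with or without pre-existing antibodies. Without pre-existing antibodies, the two cross-world risks range jointly over an explicit polygon with at most five sides. With them, the joint region is a square in the two arm trial and a rectangle under closeout vaccination, but it can have arbitrarily many sides in the three arm trial. The bounds show exactly when the earlier claim that every proportion in $[0,1]$ is compatible with the data holds. They also give a necessary and sufficient condition for closeout vaccination to identify the adding proportion. For a continuous antibody level this condition can fail whatever doses are used.
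\end{abstract}

\section{Introduction}

We ask how much a randomized trial can reveal about the proportion of a vaccine effect that acts through the antibodies the vaccine induces. One can subtract the antibodies from the vaccinees, giving a proportion $\lambda_s$, or add them to the placebo participants, giving $\lambda_a$. Published estimates, such as those for the mRNA-1273 vaccine \cite{Gilbert}, assume that given covariates the antibody response is independent of the potential outcomes. Randomizing the vaccine does not ensure this.

Fay and Follmann \cite{FF} studied a \emph{base model} that uses only the monotonicity assumptions of Robins and Greenland \cite{RG}. For a binary antibody response, their Theorem~1 states that every value of $\lambda_s$ or $\lambda_a$ in $[0,1]$ is compatible with that model. Their Theorem~2 shows that adding independence identifies $\lambda_s$ but not $\lambda_a$. They then proposed a passive immunization arm, and showed that together with closeout vaccination \cite{Follmann} it identifies $\lambda_a$ for a discrete antibody level when every level is used as a dose. They assumed that placebo participants have no antibodies, and left the other case for future work. He and Zhang \cite{HZ} treat such populations through weighted controlled effects, under ignorability.

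Sharp bounds on natural effects without independence have mostly been derived for binary mediators. Sj\"olander \cite{Sjolander} treated the two arm trial, with and without monotonicity, and Imai, Tingley and Yamamoto \cite{ITY} treated designs that also randomize the mediator; see \cite{Noncompliance,Binary} for recent extensions. For a mediator with finite support, Kwon and Roth \cite{KR} bound the fraction of individuals whose outcome changes although their mediator does not. The same kind of individual determines our bound on $\lambda_s$. Levis and Bonvini \cite{LB} use optimal transport for a different difficulty, measured post-treatment confounding. Our formulas also build on bounds for comparing two variables with known marginals \cite{Makarov,Rusch,LDD}, and on their versions under an order constraint \cite{Kim,NW,CW}. The new feature here is that two constraints act together. Vaccination cannot lower the antibody level, and a vaccinee who gets the disease must also be unprotected by that level of antibody alone.

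Our main result, Theorem~\ref{thm-general}, gives the testable implications of the base model and the sharp ranges of $\lambda_s$ and $\lambda_a$. It places no restriction on the antibody distribution in either arm or on the doses. Theorems~\ref{thm-naive} and~\ref{thm-closeout} give the exact joint region when there are no pre-existing antibodies and when there is closeout vaccination. Theorem~\ref{thm-indep} does the same under independence. To our knowledge these results are new for nonbinary mediators.

Section~\ref{sec-background} defines the designs and reduces the problem to one of matching. Section~\ref{sec-naive} treats populations without pre-existing antibodies, and Section~\ref{sec-general} removes that restriction. Proofs are in the Supplement.

\section{Background}
\label{sec-background}

\subsection{Subtracting and Adding Effects}

Let $M_a$ be the antibody level under placebo ($a=0$) or vaccine ($a=1$). Levels lie in $[0,\infty)$, with $0$ meaning undetectable. Let $Y_{am}$ indicate disease in arm $a$ when the level is set to $m$. Write $Y=Y_{1M_1}$, and call an individual a \emph{failure} if $Y=1$ and a \emph{success} if $Y=0$. The four risks are
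\[
v=E[Y_{1M_1}],\qquad p=E[Y_{0M_0}],\qquad \eta_s=E[Y_{1M_0}],\qquad \eta_a=E[Y_{0M_1}].
\]
When $0<v<p$, the proportions defined in \cite{FF} are
\begin{equation}
\lambda_s=\frac{\log(\eta_s/v)}{\log(p/v)},\qquad
\lambda_a=\frac{\log(p/\eta_a)}{\log(p/v)}. \label{eq-lambda}
\end{equation}
Since $v$ and $p$ are identifiable, we state the results for $(\eta_s,\eta_a)$.

\subsection{Base Model and Trial Designs}

The base model consists of randomization, consistency, and the following assumptions.
\begin{description}
\item[$RG_1$:] $M_0\le M_1$.
\item[$RG_2$:] $Y_{1m}\le Y_{0m}$ for all $m$.
\item[$RG_3$:] $Y_{am}$ is nonincreasing in $m$.
\end{description}
We take $Y_{am}$ to be jointly measurable in $m$ and the individual, and impose no continuity. With $M_0=0$ and $M_1\in\{0,1\}$ this is the base model of \cite{FF}.

A design is a set $\D$ of doses, with $0\in\D$. An unvaccinated participant randomized to dose $d$ has $M_0$ measured, and the level is then raised to $M_0\vee d=\max(M_0,d)$ by passive immunization. The outcome is $F_d=Y_{0,M_0\vee d}$. Dose $0$ is the placebo arm, so $\D=\{0\}$ is the two arm trial. The \emph{data} are the distribution of $(M_1,Y)$ and, for each $d\in\D$, the distribution of $(M_0,F_d)$. \emph{Closeout vaccination} additionally reveals the distribution of $(M_0,M_1)$ on each event $\{F_d=0\}$.

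We take $\D$ to be countable, which loses nothing.\footnote{The map $d\mapsto d-E[F_d]$ is strictly increasing. Keep $0$, the doses giving a countable dense subset of its image, and the countably many doses whose images are isolated from one side. Any other $F_d$ is squeezed between outcomes at retained doses whose means are arbitrarily close. So the data at the retained doses determine the rest.} We also assume throughout that $\Pr[F_d=1\mid M_0]$ is a nonincreasing function of $M_0\vee d$, as $RG_3$ requires.

The data are \emph{compatible} with the base model if some population satisfying the model produces them. The \emph{identified region} $\Theta$ is the set of pairs $(\eta_s,\eta_a)$ of all such populations. Mixing populations shows that $\Theta$ is convex.

\subsection{Reduction to a Matching Problem}

Call $\omega=(M_0,(F_d)_{d\in\D})$ the \emph{profile} of an individual. Its distribution is identifiable, because given $M_0$ the events $\{F_d=1\}$ are nested. The profile determines two sets of levels,
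\begin{align*}
I^-&=\{m\ge M_0:\ m\le M_0\vee d \text{ for some } d \text{ with } F_d=1\},\\
I^+&=\{m\ge M_0:\ F_d=1 \text{ for all } d\le m\}.
\end{align*}
Antibody alone is known not to protect at levels in $I^-$, and it is not known to protect at levels in $I^+$. If $F_0=0$ both sets are empty. Otherwise they are intervals starting at $M_0$, with $M_0\in I^-\subseteq I^+$.

An \emph{admissible coupling} is a joint distribution of $\omega$ and $(M_1,Y)$, with the identified marginals, under which $M_0\le M_1$ and every failure has $M_1\in I^+$. Call an individual \emph{tied} if $M_0=M_1$. For an admissible coupling, let
\begin{gather*}
z=\Pr[M_0=M_1,\,F_0=1,\,Y=0],\\
\eta^-=\Pr[Y=1 \text{ or } M_1\in I^-],\qquad \eta^+=\Pr[M_1\in I^+].
\end{gather*}
Thus $z$ is the fraction protected by the vaccine with no change in antibody level.

\begin{Lemma}
\label{lem-reduce}
The region $\Theta$ is the union of the rectangles $[v,p-z]\times[\eta^-,\eta^+]$ over all admissible couplings. With closeout vaccination, the union is over those that also reproduce the closeout data.
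\end{Lemma}

The proof is in Section~\ref{S-reduce}. In particular, none of these designs can exclude $\lambda_s=0$ under the base model.

\section{Trials Without Pre-existing Antibodies}
\label{sec-naive}

In this section $M_0=0$, and we write $G(d)=E[Y_{0d}]$ for the risk at dose $d$.

\subsection{Base Model}

Let $s=\Pr[M_1=0,Y=0]$. With $\inf\emptyset=\infty$, define
\begin{align*}
\delta&=(p+s-1)_+,\\
L&=\max\Big\{v,\ \sup_{d\in\D}\big(G(d)-\Pr[M_1>d,Y=0]\big)\Big\},\\
R&=\min\Big\{p,\ 1-s,\ \inf_{d\in\D,\,d>0}\big(G(d)+\Pr[M_1<d]\big)-s\Big\},\\
H&=\min\{p,\ R+s\}.
\end{align*}

\begin{Theorem}
\label{thm-naive}
Suppose $M_0=0$ and there is no closeout vaccination.
\begin{description}
\item[(i)] The data are compatible with the base model if and only if $\Pr[M_1\ge d,Y=1]\le G(d)$ for all $d\in\D$.
\item[(ii)] In that case $\Theta$ is the set of points satisfying
\begin{equation}
v\le\eta_s\le p-\delta,\qquad L\le\eta_a\le H,\qquad \eta_s+\eta_a\le p+R, \label{eq-pentagon}
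\end{equation}
and each of the five bounds is attained.
\end{description}
\end{Theorem}

The proof is in Section~\ref{S-naive}. It also covers a discrete baseline covariate $X$ that is recorded in all arms and determines $M_0$, such as a baseline titer that is stable under placebo. One subtracts $M_0$ from all levels within each stratum, and replaces each constant in (\ref{eq-pentagon}) by its average over strata.

First, in the two arm trial $L=v+\delta$ and $H=p$. So either proportion can take every value in $[0,1]$ exactly when $\delta=0$. In the notation of \cite{FF} this condition is $\phi_{vns}\le\phi_{pns}$. Their Theorem~1, read as a statement about given data, needs it: the proof sets a population proportion equal to $\phi_{pns}-\phi_{vns}$. For a binary mediator the restriction also follows from the bounds in \cite{Sjolander}.

Second, $\delta$ does not involve $\D$, so passive immunization never narrows the range of $\lambda_s$ in this population. It can narrow the range of $\lambda_a$. The three arm trial identifies $\lambda_a$ exactly when $L=H$, and it excludes $\lambda_a=0$ exactly when $G(d)+\Pr[M_1<d]<p$ for some dose.

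Finally, the last inequality in (\ref{eq-pentagon}) is the sharp upper bound $R-v$ on the additive interaction $\eta_s+\eta_a-p-v$. It need not follow from the separate ranges.

\subsection{Model with Independent Antibody Response}

Let $r(m)=\Pr[Y=1\mid M_1=m]$. Let $g^+(m)$ be the infimum of $G(d)$ over doses $d\le m$, and let $g^-(m)$ be its supremum over doses $d\ge m$, or $0$ if there are none.

\begin{Theorem}
\label{thm-indep}
Suppose $M_0=0$ and there is no closeout vaccination. Add to the base model that $Y_{am}$ is independent of $M_1$ for each $a$ and $m$. For data compatible with this model, the identified region is
\[
\Theta_s\times\Big[E\max\{r(M_1),g^-(M_1)\},\ E\,g^+(M_1)\Big].
\]
Here $\Theta_s=\{r(0)\}$ if $\Pr[M_1=0]>0$, and $\Theta_s=[\operatorname{ess\,sup} r(M_1),\,p]$ otherwise.
\end{Theorem}

The proof is in Section~\ref{S-indep}. The value $r(0)$ is the identification result of \cite{FF}. The theorem replaces their non-identifiability of $\eta_a$ by its exact range, which in the two arm trial is from $p\Pr[M_1=0]+\Pr[M_1>0,Y=1]$ to $p$. It also covers vaccines to which everyone responds.

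\subsection{Example}

We use the made-up numbers in Table~5 of \cite{FF}, without covariates. The levels $0,1,2$ have probabilities $0.1,0.4,0.5$. The risks among vaccinees at these levels are $q(0.38,0.08,0.04)$, and the risks at doses $0,1,2$ are $q(1,0.40,0.15)$, where $q$ is the placebo risk. Under independence $\lambda_a=0.454$ for every $q$. Without it, Theorem~\ref{thm-naive} gives the following ranges, to two decimals.
\begin{center}
\begin{tabular}{lccc}\hline
$q$ & $\lambda_a$, two arms & $\lambda_a$, three arms & $\lambda_s$, either design\\ \hline
$1$ & $[0,\,0.78]$ & $[0.29,\,0.78]$ & $[0,\,0.97]$\\
$0.5$ & $[0,\,1]$ & $[0.21,\,0.79]$ & $[0,\,1]$\\
$0.01$ & $[0,\,1]$ & $[0,\,0.79]$ & $[0,\,1]$\\ \hline
\end{tabular}
\end{center}
The three arm trial excludes $\lambda_a=0$ exactly when $q>1/6$. At $q=0.5$ the interaction bound is active, and $\lambda_s=1$ would force $\lambda_a\ge0.34$.

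Suppose exposure is independent of everything else and has known probability $e$. Dividing all disease probabilities by $e$ leaves (\ref{eq-lambda}) unchanged, so $q$ may then be taken to be the placebo risk among the exposed.

\section{Trials With Pre-existing Antibodies}
\label{sec-general}

We now allow any distribution of $M_0$, and do not assume that $M_0$ can be observed in vaccinees. This covers an active control vaccine, and antibodies acquired after baseline.

\subsection{Two and Three Arm Trials}

Below, $J$ ranges over finite unions of intervals in $[0,\infty)$, where single points and the empty set are allowed. For an event $B$ determined by the profile, define the identifiable quantities
\[
\rho(B)=\inf_J\big\{\Pr[Y=1,M_1\notin J]+\Pr[B,\ I^+\cap J\ne\emptyset]\big\},\qquad u(B)=\Pr[B]-\rho(B).
\]
A failure in $B$ has either $M_1\notin J$ or $M_1\in I^+\cap J$. Hence every admissible coupling satisfies
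\begin{equation}
\Pr[B,Y=0]\ge u(B). \label{eq-weak}
\end{equation}
For $b\ge0$, put
\[
N(b)=u(M_0>b),\qquad \sigma(b)=\Pr[M_1>b,Y=0]-N(b),\qquad C=\{b:\sigma(b)=0\}.
\]
We will see that $\sigma(b)$ is the largest possible fraction of successes whose level is raised past $b$ by vaccination. We will also see that, for compatible data, there is a measure $\alpha$ on $[0,\infty)$ of total mass $p-v$ with $\alpha((b,\infty))=N(b)-\Pr[M_0>b,F_0=0]$.

Let $I^*=[M_0,\infty)$ if $F_0=1$ and $M_0\in C$, and let $I^*=I^-$ otherwise. For an interval $W$, write $m>W$ if $m$ exceeds every point of $W$, and set
\begin{align*}
B_W&=\{M_0>W\}\cup\{M_0\in W,\ W\cap[M_0,\infty)\subseteq I^*\},\\
\kappa(W)&=\big(u(B_W)-\Pr[M_1>W,Y=0]\big)_+ .
\end{align*}
The constants of Section~\ref{sec-naive} generalize to
\begin{align*}
\delta&=\alpha(C)+\sum_{m\notin C}\big(\alpha(\{m\})-\sigma(m)\big)_+,\\
L&=v+\sup\sum_k\kappa(W_k),\\
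H&=\inf_J\big\{\Pr[M_1\notin J]+\Pr[I^+\cap J\neq\emptyset]\big\},
\end{align*}
where the supremum is over finite partitions of $[0,\infty)$ into intervals $W_k$.

\begin{Theorem}
\label{thm-general}
Let $M_0$, $M_1$ and $\D$ be arbitrary, with no closeout vaccination. Write $\Omega$ for the sure event.
\begin{description}
\item[(i)] The data are compatible with the base model if and only if $\rho(\Omega)=v$ and $\sigma(b)\ge0$ for all $b$.
\end{description}
For compatible data:
\begin{description}
\item[(ii)] The possible values of $\eta_s$ form the interval $[v,p-\delta]$.
\item[(iii)] The possible values of $\eta_a$ form an interval with endpoints $L$ and $H$. It contains $H$, and it contains $L$ if $M_0$ is discrete.
\item[(iv)] In the two arm trial, $\Theta=[v,p-\delta]\times[v+\delta,p]$.
\end{description}
\end{Theorem}

The proof is in Sections~\ref{S-lemmas} and~\ref{S-general}. The term $\kappa(W)$ counts successes who must have $M_1\in W\cap I^-$, and who therefore would not be protected by their antibodies alone. The theorem says that adding these counts over disjoint windows loses nothing. Sums over partitions appear for a related problem in \cite{Kim}.

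The set $C$ is needed for continuous levels. If $M_0$ and $M_1$ have the same continuous distribution, then everyone is tied and $\lambda_s=\lambda_a=0$, although no single level has positive probability. This is the configuration behind the duality gap example of Beiglb\"ock and Schachermayer \cite{BS}.

One might expect the joint region to keep the form (\ref{eq-pentagon}). It does not.

\begin{Proposition}
\label{prop-edges}
For every $n$ there is a three arm trial with finitely many levels for which $\Theta$ has edges of slopes $1,1/2,\ldots,1/n$.
\end{Proposition}

The construction is in Section~\ref{S-edges}.

\subsection{Closeout Vaccination}

Let $\Omega_1=\{F_d=1\text{ for all }d\in\D\}$. Outside $\Omega_1$, the closeout data determine the joint distribution of $(\omega,M_1)$, because the events $\{F_d=0\}$ are nested. On $\Omega_1$, subtraction gives the two marginal distributions of $M_0$ and $M_1$. Let $P^c$ complete the joint distribution by coupling these two marginals comonotonically, that is, by matching their quantiles. Define the following functions of $M_1$:
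\[
r=\Pr[Y=1\mid M_1],\quad
\tau=P^c[M_0=M_1,F_0=1\mid M_1],\quad
\gamma^\pm=P^c[M_1\in I^\pm\mid M_1].
\]

\begin{Theorem}
\label{thm-closeout}
Let $M_0$, $M_1$ and $\D$ be arbitrary. For compatible data with closeout vaccination,
\[
\Theta=\big[v,\ p-E(\tau-r)_+\big]\times\big[E\max(r,\gamma^-),\ E\gamma^+\big].
\]
In particular, $\eta_a$ is identified if and only if $\max(r,\gamma^-)=\gamma^+$ almost surely.
\end{Theorem}

The proof is in Section~\ref{S-closeout}. If $M_1\in\D$ almost surely, then $\gamma^-=\gamma^+\ge r$. So the identification result of \cite{FF} remains true with pre-existing antibodies.

It does not extend to continuous levels. Let $M_0=0$ and let $M_1$ be uniform on $(0,1)$. Independently of $M_1$, let a fraction $v$ always get the disease and a fraction $1-p$ never get it. For everyone else let $Y_{1m}=0$, and compare
\[
Y_{0m}=\one\{m<M_1\}\qquad\text{with}\qquad Y_{0m}=\one\{m\le M_1\}.
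\]
These populations give the same data at every dose, including the closeout data. Yet $\lambda_a=1$ in the first and $\lambda_a=0$ in the second.

Requiring right continuity in $m$ is of little practical help. Replace the second curve by $\one\{m<M_1+\epsilon\}$. Then $\lambda_a$ is still $0$, and each participant's record differs from that in the first population with probability at most $\epsilon$. Hence no estimator of $\lambda_a$ is uniformly consistent.

\section{Discussion}

Under monotonicity alone, the two proportions behave differently. The designs studied here can bound $\lambda_s$ from above, but they can never show that it is positive. Passive immunization bounds $\lambda_a$ from both sides, although a positive lower bound may require a high risk among the exposed. Closeout vaccination identifies $\lambda_a$ when every possible antibody level is a dose with its own arm. For continuous levels, reliable estimation needs a further assumption that keeps protective thresholds from concentrating at the individual's own response.

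Our answer is less explicit in one case, the three arm trial with pre-existing antibodies and no closeout. There we have formulas for both ranges, but the joint region is described only by Lemma~\ref{lem-reduce}, which is a linear program when the levels are finite. Proposition~\ref{prop-edges} shows that no fixed number of linear inequalities can replace it. We also do not claim that $L$ is attained in that case unless $M_0$ is discrete.

As in \cite{FF}, the results assume that infused and vaccine-induced antibodies act alike, and that closeout vaccination reproduces $M_1$. They concern identification only. Confidence regions for the bounds are left for future work.

\clearpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proof of Lemma~\ref{lem-reduce}}
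\label{S-reduce}

In a population satisfying the base model, $Y\le Y_{0M_1}$, and
\begin{equation}
\one\{m\in I^-\}\le Y_{0m}\le\one\{m\in I^+\}\qquad\text{for } m\ge M_0. \label{eq-sandwich}
\end{equation}
So the induced coupling is admissible and $\eta^-\le\eta_a\le\eta^+$. Also $Y\le Y_{1M_0}\le F_0$, with $Y_{1M_0}=Y$ for tied individuals. Hence $v\le\eta_s\le p-z$.

Conversely, fix an admissible coupling. For $m<M_0$ put $Y_{0m}=F_0$. For $m\ge M_0$ use one of
\[
Y_{0m}=\one\{m\in I^+\},\qquad Y_{0m}=\max\big(\one\{m\in I^-\},\ Y\one\{m\le M_1\}\big).
\]
Both curves are nonincreasing and satisfy (\ref{eq-sandwich}) and $Y\le Y_{0M_1}$. At $m=M_0\vee d$ both sides of (\ref{eq-sandwich}) equal $F_d$, so both curves reproduce the profile. They give $\eta_a=\eta^+$ and $\eta_a=\eta^-$, respectively.

With either curve, use one of
\[
Y_{1m}=Y\one\{m\le M_1\},\qquad Y_{1m}=Y_{0m}\one\{m<M_1\}+Y\one\{m=M_1\}.
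\]
Both satisfy $RG_2$, $RG_3$ and $Y_{1M_1}=Y$. They give $\eta_s=v$ and $\eta_s=p-z$, respectively. Mixtures of the four resulting populations fill the rectangle. The joint distribution of $(\omega,M_1,Y)$ is never changed, so closeout data are preserved. \hfill$\square$

\section{Proof of Theorem~\ref{thm-naive}}
\label{S-naive}

Represent the profile as $F_d=\one\{U\le G(d)\}$, with $U$ uniform on $(0,1)$. A coupling is then an assignment of values of $U$ to the vaccinees. We use the following observation.

\medskip\noindent
$(*)$ Suppose a group $\Gamma$ of vaccinees has $\Pr[\Gamma,M_1\ge d]\le G(d)$ for all $d\in\D$. Assign it the values $U\in(0,\Pr[\Gamma])$ in decreasing order of $M_1$. Then every member has $M_1\in I^+$, because a member with $M_1\ge d$ has $U\le G(d)$.
\medskip

A failure with $M_1\ge d$ has $F_d=1$, so the condition in (i) is necessary. Applying $(*)$ to the failures shows that it is sufficient.

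\emph{The inequalities hold.} Let $\Gamma_0=\{M_1=0,Y=0\}$, which has mass $s$. Then $z=\Pr[\Gamma_0,F_0=1]$, so $\delta\le z\le s$ and $v\le\eta_s\le p-z\le p-\delta$. Next, $\eta_a\ge v$ and
\[
Y_{0M_1}\ge F_d-\one\{M_1>d,Y=0\},
\]
which give $\eta_a\ge L$. Finally, $\eta_a-z=\Pr[Y_{0M_1}=1,\Gamma_0^c]$. This is at most $p$ and at most $1-s$. For $d>0$ it is also at most $G(d)+\Pr[M_1<d]-s$. Hence
\begin{equation}
\eta_a\le R+z. \label{eq-Rz}
\end{equation}
This gives $\eta_s+\eta_a\le p+R$ and, with $\eta_a\le p$, also $\eta_a\le H$.

\emph{The lower vertices are attained.} Put $c=1-s+\delta=\max(p,1-s)$. Taking $d=0$ in the definition of $L$ gives $L\ge v+\delta$, and clearly $L\le p\le c$.

Place the failures on $(0,v)$ as in $(*)$. Place mass $\delta$ of $\Gamma_0$ on $(v,v+\delta)$ and the rest of $\Gamma_0$ on $(c,1)$. Give the remaining successes ranks $t\in(0,1-v-s)$ in decreasing order of $M_1$. Those with $t\le c-L$ receive $U=L+t$. The others have mass $L-v-\delta$ and fill $(v+\delta,L)$.

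Consider a success with $U=L+t$ and a dose $d\ge M_1$. Almost surely,
\[
t>\Pr[M_1>d,Y=0]\ge G(d)-L,
\]
so $F_d=0$. Thus $M_1\notin I^-$ for these successes. The same holds for those on $(c,1)$, who have $F_0=0$. Therefore $\eta^-\le L$ and $z\le\delta$. By Lemma~\ref{lem-reduce} and the inequalities above, $(v,L)$ and $(p-\delta,L)$ are in $\Theta$.

\emph{The upper vertices are attained.} Condition (i) gives $G(d)+\Pr[M_1<d]-s\ge v$ for $d>0$. Hence $v\le R\le\min(p,1-s)=p-\delta$. Let $\Gamma$ consist of all failures and the successes with the lowest positive levels, with total mass $R$.

We check that $(*)$ applies. For $d=0$ it requires $R\le p$. For $d>0$, if no success in $\Gamma$ has $M_1\ge d$, use (i). Otherwise $\Gamma$ contains everyone outside $\Gamma_0$ with $M_1<d$, and
\[
\Pr[\Gamma,M_1\ge d]=R-\Pr[M_1<d]+s\le G(d).
\]
So place $\Gamma$ on $(0,R)$ as in $(*)$.

For any $z$ between $\delta$ and $\min(s,p-R)=H-R$, we can place mass $z$ of $\Gamma_0$ in $(R,p)$ and the rest of $\Gamma_0$ in $(p,1)$. The other successes fill what remains. Then $\eta^+\ge R+z$, with equality by (\ref{eq-Rz}). So $(p-\delta,R+\delta)$, $(p+R-H,H)$ and $(v,H)$ are in $\Theta$.

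These five points, some of which may coincide, are the vertices of (\ref{eq-pentagon}). Convexity completes the proof.

With strata, $\Theta$ is the weighted sum of the regions for the strata. The inequalities (\ref{eq-pentagon}) can be averaged, and the five vertices are linear in the constants. So the averaged polygon is again exact. \hfill$\square$

\section{Proof of Theorem~\ref{thm-indep}}
\label{S-indep}

Let $g_a(m)=E[Y_{am}]$. These functions are nonincreasing, with $g_1\le g_0$ and $g^-\le g_0\le g^+$. Take a countable dense set of levels $q$ containing $0$ and all jumps of $g_a$. By independence and $RG_3$, $E[Y_{aM_1}\mid M_1]$ is at most $g_a(q)$ on $\{M_1\ge q\}$ and at least $g_a(q)$ on $\{M_1\le q\}$. It therefore equals $g_a(M_1)$. Hence
\[
r(M_1)=g_1(M_1),\qquad \eta_a=E\,g_0(M_1),\qquad \eta_s=g_1(0),
\]
and the bounds follow.

For sharpness, take $g_1$ from any population that fits the data. If $\Pr[M_1=0]=0$, truncate $g_1$ at $\operatorname{ess\,sup}r(M_1)$ and then reset $g_1(0)$ to any point of $\Theta_s$. We still have $g_1\le g^+$. Let $g_0$ be either $g^+$ or $\max(g_1,g^-)$. Both equal $G$ on $\D$.

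Put $Y_{am}=\one\{U\le g_a(m)\}$, with $U$ uniform and independent of $M_1$. This fits the data and attains the two endpoints for $\eta_a$. Mixing preserves independence, because the distribution of $M_1$ is fixed. \hfill$\square$

\section{Two Lemmas for Theorem~\ref{thm-general}}
\label{S-lemmas}

\begin{Lemma}
\label{lem-ties}
Let $S\le S'$ be real variables under a finite measure $P$. Put $t(b)=P[S\le b<S']=P[S'>b]-P[S>b]$.
\begin{description}
\item[(a)] $S=S'$ almost everywhere on $\{t(S)=0\}$.
\item[(b)] $P[S=S'=m]\ge(P[S=m]-t(m))_+$ for every $m$.
\item[(c)] The comonotone coupling of the same marginals has equality in (b). It has no ties at values $m$ with $t(m)>0$ that are not atoms of $S$.
\end{description}
Consequently, among couplings with $S\le S'$, the comonotone one minimizes $P[S=S'\in A]$ for all Borel sets $A$ at once.
\end{Lemma}

\noindent\emph{Proof.} Choose a countable $Z\subseteq\{t=0\}$ such that each point of $\{t=0\}$ is in $Z$ or is a limit from the right of points of $Z$. If $t(S)=0$ and $S<S'$, then $S\le b<S'$ for some $b\in Z$. This is a null event, proving (a). Part (b) follows from $P[S=m<S']\le t(m)$.

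For (c), use a common uniform rank $V$, with $S>b$ if and only if $V<P[S>b]$, and $S'>b$ if and only if $V<P[S>b]+t(b)$. An atom $m$ occupies the ranks from $P[S>m]$ to $P[S\ge m]$. Those below $P[S>m]+t(m)$ are untied, and the rest are tied. If $S$ takes a value $m$ that is not an atom, then $V=P[S>m]$, so $S'>m$ whenever $t(m)>0$. \hfill$\square$

\medskip
The second lemma solves the problem with levels $0,\ldots,K$. A \emph{source} is a triple $\omega=(i,l,h)$ with $0\le i\le K$ and $l,h\in\{i,\ldots,K+1\}$. It has mass $\pi(\omega)$. A \emph{sink} is a pair $(j,Y)$. Sources and sinks each have total mass one, and the failures have mass $v$. A coupling is admissible if $i\le j$, and $j<h$ when $Y=1$. Define $\rho$ and $u$ as in Section~\ref{sec-general}, with $I^+=[i,h)$ and $M_1=j$.

We use two standard facts \cite{Schrijver}. A flow is maximum if and only if it has no augmenting path, and its value is then the minimum capacity of a cut. A feasible transportation problem with integer costs has an integer optimal dual solution, with the same optimal value.

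\begin{Lemma}
\label{lem-finite}
Suppose $\rho(\Omega)=v$ and $u(i>b)\le\Pr[j>b,Y=0]$ for all $b$. Each of the following holds for some admissible coupling.
\begin{description}
\item[(a)] $\Pr[i>b,Y=0]=u(i>b)$ for all $b$.
\item[(b)] $\Pr[j<h]\ge\min_J\{\Pr[j\notin J]+\Pr[\,[i,h)\cap J\ne\emptyset\,]\}$.
\item[(c)] $\Pr[j<l,Y=0]\le\max\sum\big(u(i\ge a,\,l>b)-\Pr[j>b,Y=0]\big)_+$, where the sum is over the blocks $[a,b]$ of a partition of $\{0,\ldots,K\}$ and the maximum is over partitions.
\end{description}
\end{Lemma}

\noindent\emph{Proof.} By the cut formula, $\rho(B)$ is the largest mass that the sources in $B$ can send to failures along edges with $j\in[i,h)$. Given a nested family of sets $B$, find a maximum flow from the smallest. Then admit the larger sets in turn, ending with $\Omega$, and augment each time. Augmenting never reduces the mass sent by a source. This is the greedy algorithm for a polymatroid, and it shows:

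\medskip\noindent
$(**)$ For any nested family, there is a flow that fills all failures and leaves mass exactly $u(B)$ unused in each member $B$.
\medskip

\emph{Part (a).} Apply $(**)$ to the sets $\{i>b\}$. By hypothesis the unused sources are stochastically below the successes. Couple these two groups comonotonically.

\emph{Part (b).} Consider flows from sources to levels along edges with $j\in[i,h)$, in which level $k$ receives between $\Pr[j=k,Y=1]$ and $\Pr[j=k]$. Such flows exist by $(**)$. Choose one that maximizes $\sum_k(K+1-k)\times(\text{inflow at }k)$. It has no augmenting path, so its value is the minimum in (b). Assign the inflow at each level to the failures first. It remains to match the unused sources to the unused successes with $i\le j$.

Let $k$ be a level that is not full. Let $J$ be the smallest set of levels containing $k$ such that any source whose interval meets $J$ sends flow only into $J$. Every level in $J$ is joined to $k$ by an alternating path, along which flow can be shifted toward $k$. Optimality therefore gives two facts:
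\begin{itemize}
\item every source whose interval meets $J$ is fully used;
\item no level in $J^+=J\cap(k,K]$ receives more than its failure mass.
\end{itemize}
Let $T$ be the flow from sources with $i\le k$ to levels above $k$. The intervals of these sources contain $k$, so all of this flow enters $J^+$. The two facts then give
\[
\Pr[j\in J^+,Y=1]=T+\Pr[i>k,\ [i,h)\cap J^+\ne\emptyset].
\]
So every admissible coupling has $\Pr[i\le k<j]\ge T$. One exists by (a), and hence $T\le\Pr[i\le k]-\Pr[j\le k]$.

This inequality says that the unused sources with $i\le k$ have at least as much mass as the unused successes with $j\le k$. It holds at every level with unused successes, and therefore at every level. The comonotone coupling completes the matching.

\emph{Part (c).} Let $c^*$ be the minimum of $\Pr[j<l,Y=0]$. Let $s_j$ and $f_j$ be the success and failure masses at level $j$. By duality there are integer functions $\psi,\beta,\chi$ with
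\begin{gather*}
c^*=\sum_\omega\pi(\omega)\psi(\omega)-\sum_js_j\beta(j)-\sum_jf_j\chi(j),\\
\psi(\omega)\le\beta(j)+\one\{j<l\}\quad(j\ge i),\qquad \psi(\omega)\le\chi(j)\quad(i\le j<h).
\end{gather*}
The cost $\one\{j<l\}$ is nonincreasing in $j$. So replacing $\beta(j)$ by $\min_{j'\ge j}\beta(j')$ preserves feasibility and optimality, and we may take $\beta$ nondecreasing. Adding a constant to all three functions, we may take $\beta(0)=0$. With $\beta(K+1)=\infty$, we have
\[
\psi(\omega)\le\bar\psi(\omega):=\min\{\beta(i)+1,\ \beta(l)\}.
\]
Put $b_0=-1$ and $b_n=\max\{j:\beta(j)<n\}$ for $n\ge1$. Then
\[
\{\beta\ge n\}=\{j>b_n\},\qquad \{\bar\psi\ge n\}=\{i>b_{n-1},\ l>b_n\}.
\]
The sets $\{\bar\psi\ge n\}$ are nested. Apply $(**)$ to them, and let $g(\omega)$ be the mass that $\omega$ sends to failures. The constraint on $\chi$ gives $\sum f_j\chi(j)\ge\sum g\psi$. Therefore
\begin{align*}
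c^*&\le\sum_\omega(\pi-g)\bar\psi-\sum_js_j\beta(j)\\
&=\sum_{n\ge1}\big(u(i>b_{n-1},\,l>b_n)-\Pr[j>b_n,Y=0]\big).
\end{align*}
If $b_{n-1}=b_n$, the event in the $n$th term is $\{i>b_n\}$, and the term is nonpositive by hypothesis. The other terms correspond to the blocks $[b_{n-1}+1,b_n]$, which partition the levels. \hfill$\square$

\section{Proof of Theorem~\ref{thm-general}}
\label{S-general}

For an admissible coupling, (\ref{eq-weak}) gives $v\le\rho(\Omega)$, and $J=\emptyset$ gives the reverse inequality. It also gives
\begin{equation}
N(b)\le\Pr[M_0>b,Y=0]\le\Pr[M_1>b,Y=0]=N(b)+\sigma(b). \label{eq-squeeze}
\end{equation}
So the conditions in (i) are necessary. Assume them from now on.

For $B\subseteq B'$, the definition of $\rho$ gives $0\le u(B')-u(B)\le\Pr[B'\setminus B]$. Thus $N$ and $\sigma$ are right continuous, and $C$ is a Borel set. Letting $b\uparrow q$ in $\sigma(b)\ge0$ also gives $u(M_0\ge q)\le\Pr[M_1\ge q,Y=0]$ for $q>0$.

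\medskip\noindent\emph{Step 1: passage from finitely many levels.}
Let $Q$ be the countable set consisting of $\D$, the nonnegative rationals, and the atoms of $M_0$. Take finite sets $Q_n\uparrow Q$ containing $0$. The points of $Q_n$ and the open gaps they leave divide $[0,\infty)$ into finitely many ordered \emph{cells}. Define a source and a sink as follows:
\begin{itemize}
\item $i$ and $j$ are the cells containing $M_0$ and $M_1$;
\item $[i,h)$ is the set of cells that meet $I^+$;
\item $[i,l)$ is the set of cells $c\ge i$ with $c\cap[M_0,\infty)\subseteq I^*$.
\end{itemize}
If $W$ is the union of the cells from $a$ to $b$, then $\{i\ge a,\,l>b\}=B_W$.

The finite version $\rho_n$ of $\rho$ restricts $J$ to unions of cells. So $\rho_n\ge\rho$, $u_n\le u$, and $\rho_n(\Omega)=v$. Lemma~\ref{lem-finite} therefore applies. The right side of its part (b) is at least $H$, and that of part (c) is at most $L-v$.

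Take the couplings from any one part of that lemma. Extend each to a coupling $P_n$ of $\omega$ and $(M_1,Y)$, by making these conditionally independent given the source and sink. The marginals are fixed distributions on Polish spaces, so a subsequence converges weakly to a coupling $P$.

Along this subsequence, the probability of every Borel rectangle converges. To see this, approximate the indicator of each side by a bounded continuous function, in $L^1$ of the fixed marginal. Consequently,
\begin{equation}
P[O]\le\liminf P_n[O_n] \label{eq-lsc}
\end{equation}
whenever $O$ is a countable union of rectangles, each contained in $O_n$ up to a $P_n$-null set for all large $n$.

The event $\{M_1<M_0\}$ is the union of the rectangles $\{M_1\le q<M_0\}$ over $q\in Q$, and each is eventually $P_n$-null. So $M_0\le M_1$ under $P$. Given this, $\{M_1\notin I^+\}$ is the union of the rectangles $\{M_1\ge d,F_d=0\}$, each of which eventually lies in $\{j\ge h\}$. Applying (\ref{eq-lsc}) with and without the restriction $Y=1$ shows that $P$ is admissible and that
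\begin{equation}
P[M_1\notin I^+]\le\liminf P_n[j\ge h]. \label{eq-upper}
\end{equation}
This proves (i).

Using part (a) of Lemma~\ref{lem-finite}, we get an admissible coupling $P^*$ with $P^*[M_0>q,Y=0]\le N(q)$ for $q\in Q$. By (\ref{eq-squeeze}) and right continuity,
\[
P^*[M_0>b,Y=0]=N(b),\qquad P^*[M_0\le b<M_1,Y=0]=\sigma(b)\qquad\text{for all } b.
\]
Since $F_0=0$ implies $Y=0$, the measure $\alpha$ exists. It is the distribution of $M_0$ on $\{F_0=1,Y=0\}$ under $P^*$.

\medskip\noindent\emph{Step 2: the minimum of $z$ is $\delta$.}
Recouple the successes of $P^*$ comonotonically, using the rank $V$ from Lemma~\ref{lem-ties}. Within each atom of $M_0$, give the smaller ranks to those with $F_0=1$. The result is admissible.

At an atom $m$, those with $F_0=1$ occupy the ranks from $N(m)$ to $N(m)+\alpha(\{m\})$, and ranks below $N(m)+\sigma(m)$ are untied. There are no other ties outside $C$, by Lemma~\ref{lem-ties}(c). Hence $z\le\delta$.

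Now take any admissible coupling. By (\ref{eq-squeeze}), for $b\in C$ we have $\Pr[M_0>b,Y=0]=N(b)$ and $\Pr[M_0\le b<M_1,Y=0]=0$. Lemma~\ref{lem-ties}(a) then shows that
\begin{equation}
\text{almost every success with } M_0\in C \text{ is tied.} \label{eq-tied}
\end{equation}
Let $\alpha'$ be the distribution of $M_0$ on $\{F_0=1,Y=0\}$ under this coupling. Let $C'$ be $C$ with the atoms of $M_0$ removed. The tail functions of $\alpha$ and $\alpha'$ agree on $C$.

For a finite measure on the line, the measure of a Borel set containing none of its atoms equals the Lebesgue measure of the image of that set under the tail function. This follows from the quantile representation. So $\alpha'(C')=\alpha(C')$, and by (\ref{eq-tied}) the levels in $C'$ contribute $\alpha(C')$ to $z$.

Next let $m$ be an atom of $M_0$, and let $B=\{M_0>m\}\cup\{M_0=m,F_0=1\}$. Taking left limits in (\ref{eq-squeeze}) gives
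\[
\Pr[M_0\ge m,Y=0]\ge P^*[M_0\ge m,Y=0].
\]
For $m=0$ both sides equal $1-v$. Subtracting $\Pr[M_0=m,F_0=0]$ gives $\Pr[B,Y=0]\ge N(m)+\alpha(\{m\})$. At most $N(m)+\sigma(m)$ of these successes have $M_1>m$. The rest are tied at $m$ and have $F_0=1$. So level $m$ contributes at least $(\alpha(\{m\})-\sigma(m))_+$ to $z$. Summing over levels gives $z\ge\delta$.

Part (ii) now follows from Lemma~\ref{lem-reduce}. When $\D=\{0\}$, every admissible coupling has $\eta^-=v+z$ and $\eta^+=p$, which gives (iv).

\medskip\noindent\emph{Step 3: the maximum of $\eta^+$ is $H$.}
If $M_1\in I^+$, then either $M_1\notin J$ or $I^+$ meets $J$. So $\eta^+\le H$. Part (b) of Lemma~\ref{lem-finite} and (\ref{eq-upper}) give an admissible coupling with $\eta^+\ge H$.

\medskip\noindent\emph{Step 4: the infimum of $\eta^-$ is $L$.}
In any admissible coupling, $B_W$ contains successes of mass at least $u(B_W)$. At most $\Pr[M_1>W,Y=0]$ of them have $M_1>W$. The rest have $M_1\in W\cap I^*$, and hence $M_1\in W\cap I^-$ by (\ref{eq-tied}). Summing over a partition gives $\eta^-\ge L$.

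Conversely, let $P$ be the limit obtained from part (c) of Lemma~\ref{lem-finite}, and put
\[
O=\bigcup_{q\in Q}\{q\in I^*,\ M_1\le q,\ Y=0\}.
\]
Each of these rectangles eventually lies in $\{j<l,Y=0\}$. So $P[O]\le L-v$ by (\ref{eq-lsc}).

Let $O'$ be the event that $Y=0$ and $M_1\in I^-$ but $O$ does not occur. On $O'$, no point of $Q$ in $I^*$ is at or above $M_1$. Hence $M_1$ is the largest point of $I^*$ and is not in $Q$. In particular $I^*$ is bounded, so $M_0\notin C$ and $I^*=I^-$. A largest point of $I^-$ has the form $M_0\vee d$, and $\D\subseteq Q$. Therefore, on $O'$,
\[
M_0=M_1\notin Q\cup C,\qquad I^-=\{M_0\}.
\]
If $M_0$ is discrete, then $O'$ is null and $P$ attains $L$.

In general, form the mixture $(1-\epsilon)P+\epsilon P^*$. Take the part of it consisting of $(1-\epsilon)P$ restricted to $O'$ and $\epsilon P^*$ restricted to the successes, and recouple this part comonotonically. It contains only successes, so the result is admissible.

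For this part, the function $t$ of Lemma~\ref{lem-ties} equals $\epsilon\sigma$, which is positive outside $C$. The profiles coming from $O'$ lie outside $C$ and are not at atoms. By Lemma~\ref{lem-ties}(c) they are now untied, so they have $M_1\notin I^-$. The new coupling therefore has $\eta^-\le L+\epsilon$.

Lemma~\ref{lem-reduce} and convexity now give (iii). \hfill$\square$

\section{Proof of Proposition~\ref{prop-edges}}
\label{S-edges}

For $k\ge1$, form a block on the levels $0,\ldots,k+1$, all of which are doses. It has $k+1$ profiles, each of mass $w$. Profile $0$ has $M_0=0$ and gets the disease at all doses up to $k$, but not at $k+1$. For $1\le i\le k$, profile $i$ has $M_0=i$ and gets the disease at every dose. The vaccinees are successes, with mass $w$ at each of the levels $1,\ldots,k+1$.

Suppose mass $t\in[0,w]$ of profile $0$ is matched to level $k+1$. Then the block contributes $(k+1)w-t$ to both $\eta^-$ and $\eta^+$. For each $i=1,\ldots,k$, the total mass with $M_0\le i<M_1$ is $w$, and profile $0$ accounts for at least $t$ of it. So at least $t$ of profile $i$ is tied, and the block contributes at least $kt$ to $z$.

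Equality is attained as follows. Send mass $t$ from $0$ to $k+1$ and from each $i\ge1$ to itself, and move all remaining mass up one level. By Lemma~\ref{lem-reduce}, the region for the block has an edge of slope $1/k$.

Place the blocks $k=1,\ldots,n$ on disjoint ranges of levels. To make $v>0$, add a last block at a single higher level, with $M_0=M_1$ and disease under every intervention. Choose the masses to sum to one. No mass can pass between blocks, because $\Pr[M_0\le b]=\Pr[M_1\le b]$ at the end of each. So $\Theta$ is the Minkowski sum of the regions for the blocks, and it has all of their edge slopes. \hfill$\square$

\section{Proof of Theorem~\ref{thm-closeout}}
\label{S-closeout}

Take an admissible coupling that reproduces the closeout data. Let $\tilde\tau$ and $\tilde\gamma^\pm$ be its versions of $\tau$ and $\gamma^\pm$. Outside $\Omega_1$, its distribution of $(\omega,M_1)$ agrees with $P^c$.

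On $\Omega_1$ we always have $M_1\in I^+$. There, $M_1\in I^-$ exactly when $M_1\le d$ for some dose $d$ or $M_0=M_1$. Lemma~\ref{lem-ties}, applied on $\Omega_1$, therefore gives
\[
\tilde\tau\ge\tau,\qquad \tilde\gamma^-\ge\gamma^-,\qquad \tilde\gamma^+=\gamma^+
\]
almost surely. Admissibility gives $r\le\gamma^+$. Conditioning on $M_1$, we obtain
\[
z\ge E(\tau-r)_+,\qquad \eta^-\ge E\max(r,\gamma^-),\qquad \eta^+=E\gamma^+.
\]

For equality, start from $P^c$, under which $M_0\le M_1$. The events
\[
\{M_0=M_1,F_0=1\}\subseteq\{M_1\in I^-\}\subseteq\{M_1\in I^+\}
\]
have conditional probabilities $\tau\le\gamma^-\le\gamma^+$ given $M_1$. Using an independent uniform variable, assign $Y=1$ with conditional probability $r$, filling these events from the smallest to the largest. Since $r\le\gamma^+$, the coupling is admissible. It reproduces the closeout data and attains all three values at once. Lemma~\ref{lem-reduce} gives the stated rectangle. \hfill$\square$

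\end{document}
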